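# Regret Minimization in Adversarial Contextual Bandits with Regression Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

Reductions to regression are a standard way to solve contextual bandit problems with rich model classes. Their guarantees require the expected loss function to stay fixed or to drift slowly. We study the setting in which contexts are i.i.d. and an adversary picks a new loss function from a class $\mathcal F$ in every round. Efficient algorithms for this setting were known only for linear and kernel classes.

We give a reduction to offline regression that works for every class. If a regression method learns the convex hull of $\mathcal F$ with squared error $\mathcal E/n$ from $n$ i.i.d. examples, our algorithm has regret $O(\sqrt{KT\mathcal E}\log^2T)$ over $T$ rounds with $K$ actions. The guarantee holds against an oblivious adversary, compares with all policies, and needs no access to the context distribution. For a convex class it matches the stationary guarantee up to logarithms, and we show that passing to the convex hull is unavoidable.

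For kernels with eigendecay $j^{-c}$, we lower the best known regret exponent from $\frac12+\frac1{2c}$ to $\frac12+\frac1{2c+2}$ in polynomial time, and we prove that the new exponent is optimal. The kernel result extends to adaptive adversaries when contexts can be simulated.

## 1 Introduction

In a *contextual bandit* problem, a learner repeatedly sees a context, picks one of $K$ actions, and observes the loss of that action alone. The model is used in recommendation, advertising and treatment assignment. A particularly successful approach is *reduction to regression*: the learner fits a model of the expected loss with an off-the-shelf method and turns its predictions into a randomized decision. SquareCB [9] and FALCON [21] do this for general model classes. Their regret is of order $\sqrt{KT\mathcal E}$, where $\mathcal E$ measures the error of the regression method.

These guarantees assume that a single function describes the expected losses in all rounds. That can fail even when the contexts are stable. A website may draw its visitors from the same population every day, while their response to an offer changes with the news and with competitors' prices. Neu and Olkhovskaya [17] modeled this by keeping the contexts i.i.d. and letting an adversary choose a new loss function in each round.

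Every efficient algorithm we know for this model needs the losses to be linear in a known feature map, of finite or infinite dimension [15, 17, 18, 24]. These algorithms add up nearly unbiased estimates of the individual loss functions, obtained by inverting a covariance operator. A general regression method offers no such estimates. One round supplies only one example, and a fit to many rounds is biased in an unknown way. It has therefore remained open whether the reduction to regression extends to adversarial losses.

**Overview of our results.** We show that it does. We first identify which regression problem must be solved. An adversary can simulate any mixture of functions in $\mathcal F$, so regret is governed by the convex hull of $\mathcal F$ (Theorem 3.2). For example, a class of $O(T)$ functions can force regret $\Omega(T^{3/4})$.

Our main result (Theorem 4.5) turns any offline regression oracle for the convex hull into an algorithm with regret $O(\sqrt{KT\mathcal E}\log^2T)$ against an oblivious adversary. The oracle may be biased and improper. It needs a guarantee only for well-specified i.i.d. data. The reduction has three parts.

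1. We estimate the total loss on dyadic time intervals and give longer intervals slightly smaller learning rates. Regret then depends only on the *squares* of the estimation errors, whatever their direction.
2. Each action has a minimum probability, which shrinks as the Lagrange multipliers of that constraint accumulate. Errors then count only in proportion to this floor.
3. Sample splitting, rejection sampling and shuffling turn bandit observations into data that the oracle can treat as i.i.d.

With least squares as the oracle, we obtain polynomial-time algorithms for several classes (Corollary 4.6). With a statistically optimal oracle, the reduction attains the minimax regret of every bounded product class, up to $K$, logarithms and an additive $\sqrt T$ (Corollary 4.7).

The general reduction does not cover adaptive adversaries. For kernel classes we cover them separately, in the model of Neu, Olkhovskaya and Vakili [18], and improve their rate to the optimal power of $T$ (Theorems 3.3 and 5.1).

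| Loss class | Previous efficient bound | This paper | Lower bound |
|---|---|---|---|
| Any class with an oracle of error $\mathcal E$ | none known | $\tilde O(\sqrt{KT\mathcal E})$ | Theorem 3.2 |
| $N$ arbitrary functions | $\mathrm{poly}(N)\sqrt T$ [15, 24] | $\tilde O(\sqrt K\,T^{3/4}\log^{1/4}N)$ | $\Omega(T^{3/4})$ for $N=O(T)$ |
| Kernel, no simulator | [18] requires a simulator | $\tilde O\big(K^{\frac{2c+1}{2c+2}}T^{\frac{c+2}{2c+2}}\big)$ | $\Omega\big(T^{\frac{c+2}{2c+2}}\big)$ |
| Kernel, simulator, adaptive adversary | $\tilde O\big(KT^{\frac{c+1}{2c}}\big)$ [18] | $\tilde O\big(K^{\frac{2c+1}{2c+2}}T^{\frac{c+2}{2c+2}}\big)$ | $\Omega\big(T^{\frac{c+2}{2c+2}}\big)$ |

*Table 1: Regret bounds. Our first three bounds assume an oblivious adversary. Kernels have eigendecay exponent $c>1$.*

**Related work.** Foster and Rakhlin [9] reduce contextual bandits to online regression. They allow adversarial contexts but fix the regression function. Simchi-Levi and Xu [21] use offline regression with i.i.d. contexts, and Qin and Zhang [19] generalize this approach. Wei and Luo [25] allow the environment to change, with bounds that become vacuous when it changes substantially in every round.

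Our setting is that of Neu and Olkhovskaya [17], who treat linear losses given access to the context distribution. Liu, Wei and Zimmert [15] and van Erven et al. [24] remove that access and allow large action sets. Neu, Olkhovskaya and Vakili [18] treat kernels and are the closest earlier work. They compare their rate with lower bounds for bandits whose kernel is defined on the actions, which is a different problem. Foster et al. [10] show, without regard to computation, that convexifying the model class governs adversarial decision making. Section 3 applies their observation.

Another line of work competes with a policy class through a cost-sensitive classification oracle [22]. Recently, Banihashem and Hajiaghayi [4] obtained near-optimal regret in that model given auxiliary contexts, and Buzaglo and Hazan [6] obtained $\tilde O(T^{2/3})$ without them. Such an oracle is NP-hard to implement already for linear classifiers. Our oracle can be least squares over a convex set.

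Finally, several of our tools have precedents.

- Noisy sums over dyadic intervals appear in private counting [8] and private online learning [23]. There the noise is independent and centered, whereas our errors are arbitrary.
- Our floors resemble inverse gap weighting [1, 9]. The use of negative regret to pay for small probabilities follows [2, 14].
- Keeping separate samples for separate scales goes back to Auer [3].
- Our analysis of shuffling is a special case of an argument of Han and Niles-Weed [12].

## 2 Setting and background

**Notation.** We write $[K]=\{1,\dots,K\}$ and assume $2\le K\le T$. Let $L=\lfloor\log_2T\rfloor+1$. For a measure $\nu$, let $\|h\|_\nu^2=\int h^2\,d\nu$. Other logarithms are natural, $C$ denotes an absolute constant, and $\tilde O$ hides powers of $\log T$. We assume the usual measurability conditions. Running times count real arithmetic, and we treat monotone scalar equations and convex least-squares problems as solved exactly. Proofs are collected in the appendices.

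**Our setting.** The learner knows a class $\mathcal F$ of functions $f:\mathcal X\times[K]\to[0,1]$. In round $t\in[T]$:

1. The adversary selects $f_t\in\mathcal F$.
2. A context $x_t$ is drawn independently from an unknown distribution $\mathcal P$ and revealed.
3. The learner draws $a_t$ from a distribution $p_t(x_t)$, where the map $p_t$ is determined by the past.
4. The learner observes a loss $\ell_t\in[0,1]$ with conditional mean $f_t(x_t,a_t)$.

An *oblivious* adversary fixes the functions $f_t$, and the law of $\ell_t$ given $(x_t,a_t)$, before the game. An *adaptive* adversary may base them on rounds $1,\dots,t-1$. The adversary is oblivious except in Section 5.

**Definition 2.1 (Regret).** With the supremum taken over all maps $\pi:\mathcal X\to[K]$,
$$R(T)=\sup_\pi\ \mathbb E\Big[\sum_{t=1}^T f_t(x_t,a_t)-f_t(x_t,\pi(x_t))\Big].$$

**Definition 2.2 (Regression oracle).** An oracle maps a sequence of examples $((x,a),y)$ to a function $\hat f:\mathcal X\times[K]\to[0,1]$. It has *error* $\mathcal E\ge1$ if the following holds for every $n\le T$, every $f\in\operatorname{conv}\mathcal F$, every $q\in(0,1]$, and every distribution $\nu$ with $q\nu\le\mathcal P\times\mathrm{Unif}([K])$. Given $n$ i.i.d. examples with $(x,a)\sim\nu$ and $y\sim\mathrm{Ber}(f(x,a))$,
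$$\Pr\Big[\|\hat f-f\|_\nu^2>\mathcal E\Big(\frac1n+\frac1{qT}\Big)\Big]\le T^{-3}.$$

Any method with a distribution-free high-probability error bound $\mathcal E/n$ qualifies. The weaker form above also lets $\mathcal E$ depend on $\mathcal P$, which is useful for kernels. The learner is given $\mathcal E$.

Since contexts are i.i.d., the expected loss of a policy depends on the adversary only through the sum of the functions $f_t$. This decoupling is used by Neu and Olkhovskaya [17] for linear losses and by Harris, Wu and Balcan [13] for finitely many adversary types. We need it in the following form.

**Lemma 2.3.** *Against either type of adversary,*
$$R(T)\le\mathbb E\int\Big[\sum_{t=1}^T\langle p_t(x),f_t(x,\cdot)\rangle-\min_a\sum_{t=1}^Tf_t(x,a)\Big]\,d\mathcal P(x).$$

**Kernel classes.** Let $\kappa(x,x')=\langle\varphi(x),\varphi(x')\rangle$ be a kernel with $\|\varphi(x)\|\le1$. Its *kernel class* consists of the $[0,1]$-valued functions $f(x,a)=\langle\theta_a,\varphi(x)\rangle$ with $\|\theta_a\|\le1$ for every $a$. Let $\omega_1\ge\omega_2\ge\cdots$ be the eigenvalues of $\Sigma_{\mathcal P}=\mathbb E_{\mathcal P}[\varphi\otimes\varphi]$, and let
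$$d_{\rm eff}(\rho)=\sum_j\frac{\omega_j}{\omega_j+\rho}.$$

The kernel has *eigendecay exponent* $c>1$ if $\sum_{j>m}\omega_j\le g\,m^{1-c}$ for all $m\ge1$, where $g$ is a known constant. This holds if $\omega_j=O(j^{-c})$. It holds for every $\mathcal P$ if the kernel has Mercer eigenvalues $O(j^{-c})$ and uniformly bounded eigenfunctions. Our kernel bounds hide factors depending on $c$ and $g$.

## 3 On the necessity of the convex hull

Definition 2.2 asks the oracle to learn $\operatorname{conv}\mathcal F$, which can be far larger than $\mathcal F$. We begin by showing that every algorithm pays for this larger class.

**Definition 3.1 (Fat-shattering dimension).** A class $\mathcal G$ *$\varepsilon$-shatters* points $x^1,\dots,x^m$ if there are numbers $s_1,\dots,s_m$ such that, for every $\sigma\in\{\pm1\}^m$, some $g\in\mathcal G$ has $\sigma_i(g(x^i)-s_i)\ge\varepsilon$ for all $i$. The supremum of such $m$ is $\mathrm{fat}_\varepsilon(\mathcal G)$.

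The *product class* $\mathcal G^K$ consists of all $f$ with $f(\cdot,a)\in\mathcal G$ for every $a$. With the convention $\sup\emptyset=0$, define
$$\varepsilon_T=\sup\{\varepsilon>0:\ \mathrm{fat}_\varepsilon(\operatorname{conv}\mathcal G)\ge32T\varepsilon^2\}.$$

**Theorem 3.2.** *Let $\mathcal G$ take values in $[\frac14,\frac34]$ and let $\mathcal F=\mathcal G^K$. The worst-case regret of every algorithm, over context distributions and oblivious adversaries, is at least $T\varepsilon_T/4$. In particular, for $K=2$ there is a class with $|\mathcal F|=O(T)$ that forces regret $\Omega(T^{3/4})$.*

The adversary draws each $f_t$ independently from a mixture over $\mathcal F$. To the learner this looks like a stationary problem whose loss function lies in the hull, and a standard testing argument applies. A similar argument handles kernels, even with the noiseless observations of [18].

**Theorem 3.3.** *For every $c>1$ and $T$ there are a kernel and a context distribution with $\omega_j\le j^{-c}$ on which every algorithm has worst-case regret $\Omega(T^{(c+2)/(2c+2)})$. This holds when the adversary is oblivious, $\mathcal P$ is known, and $\ell_t=f_t(x_t,a_t)$.*

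## 4 Learning from offline regression

By Lemma 2.3, it suffices to run a separate learner at every context. Section 4.1 designs a learner that never observes a loss and receives only inaccurate estimates of loss sums. Section 4.2 produces these estimates for all contexts at once.

A *dyadic interval of level $j$* is a set $I=\{(k-1)2^j+1,\dots,k2^j\}$ with $k\ge1$. We write $j(I)=j$, and we write $I^+$ for the next interval of the same level. We call $I$ a *left* interval if $k$ is odd.

Let $\mathcal L$ be the set of left intervals with $\max I<T$. Exactly one of them ends at each $t<T$, their levels lie in $\{0,\dots,L-1\}$, and $\sum_{I\in\mathcal L}|I|\le LT$. The family $\mathcal D_t=\{I\in\mathcal L:t\in I^+\}$ partitions $[t-1]$ according to the binary expansion of $t-1$. Each interval has weight
$$w_I=2-j(I)/L.$$

### 4.1 A single context with arbitrary estimation errors

Let $f_1,\dots,f_T\in[0,1]^K$ be hidden loss vectors, and let $F_I=\sum_{t\in I}f_t$. When $I\in\mathcal L$ ends, the learner receives an arbitrary vector $\hat F_I\in\mathbb R^K$. Its error is $e_I=\hat F_I-F_I$.

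The estimate $\hat F_I$ is used only during $I^+$, after which a coarser estimate replaces it. Its error therefore interacts with the losses only through their total over $I^+$. Because the weights decrease with the level, the analysis contains a negative multiple of the square of that total. This term absorbs the interaction. The following scalar inequality makes the argument precise. It allows the learner to subtract known shifts $h_t$ from the losses.

**Lemma 4.1.** *Let $f_t$, $h_t$ and $e_I$ be arbitrary real numbers. Put $g_t=f_t-h_t$ and*
$$W_t=3h_t-\sum_{I\in\mathcal D_t}w_I\Big(\sum_{s\in I}g_s+e_I\Big).$$
*Then for every $n\le T$,*
$$\sum_{t\le n}W_tg_t\le-\frac12\Big(\sum_{t\le n}g_t\Big)^2+\frac32\sum_{t\le n}f_t^2+2L\sum_{I\in\mathcal L:\ \max I<n}e_I^2 .$$

Algorithm 1 applies this rule to each action. It chooses the shifts so that the outputs form a distribution $p_t$ that lies above a floor $\mu_t$.

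> **Algorithm 1: Learning from interval estimates**
>
> **Input:** $\gamma>0$. Set $S_0(a)=\gamma K$ for all $a$. For $t=1,\dots,T$:
>
> 1. Compute $V_t=-\sum_{I\in\mathcal D_t}w_I\big(\hat F_I-\sum_{s\in I}h_s\big)$.
> 2. As functions of $\lambda_t\in\mathbb R$, define
> $$W_t(a)=\max\{\gamma,\ V_t(a)+3\lambda_t\},\qquad z_t(a)=\tfrac13\big(W_t(a)-V_t(a)\big)-\lambda_t,\qquad S_t(a)=S_{t-1}(a)+z_t(a).$$
> Choose $\lambda_t$ so that $\sum_aW_t(a)/S_t(a)=1$.
> 3. Set $h_t(a)=z_t(a)+\lambda_t$. Output $p_t(a)=W_t(a)/S_t(a)$ and $\mu_t(a)=\gamma/S_t(a)$.

Each ratio $W_t(a)/S_t(a)$ increases continuously and strictly from $0$ to $\infty$ with $\lambda_t$, so $\lambda_t$ exists and is unique. Since $z_t\ge0$, we have, coordinatewise,
$$0<\mu_t\le p_t,\qquad \mu_{t+1}\le\mu_t\le1/K,\qquad z_t(a)>0\ \Rightarrow\ p_t(a)=\mu_t(a).\tag{1}$$

The number $z_t(a)$ is the Lagrange multiplier of the floor constraint. An action's floor becomes small only after its multipliers have accumulated. Those same multipliers contribute negative regret against that action, which pays for estimating it less accurately.

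**Theorem 4.2.** *For all loss vectors and all estimates, Algorithm 1 satisfies*
$$\sum_{t=1}^T\langle p_t,f_t\rangle-\min_a\sum_{t=1}^Tf_t(a)\le1+2\gamma KL+\frac{3T}{2\gamma}+\frac{2L}\gamma\sum_{I\in\mathcal L}\sum_a\mu_{\max I}(a)\,e_I(a)^2 .$$

### 4.2 Producing the estimates from bandit feedback

Suppose each $\hat F_I$ is a function on $\mathcal X\times[K]$. Running Algorithm 1 at $x$ with the vectors $\hat F_I(x,\cdot)$ defines $p_t(x,a)$ and $\mu_t(x,a)$. These depend only on intervals that end before round $t$.

Two obstacles stand between the observations in $I$ and the oracle. First, the sampling policy changes during $I$. By (1), every policy used in $I$ dominates $\mu_{\max I}$, so rejection sampling can reduce all rounds to this common design. The design is itself learned during $I$, but only from intervals of lower level. We therefore reserve separate rounds for each level.

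Second, the labels in different rounds have different means. A random shuffle removes this problem at negligible cost.

> **Algorithm 2: Learning with a regression oracle**
>
> **Input:** an oracle and $\gamma>0$. For $t=1,\dots,T$:
>
> 1. Observe $x_t$ and compute $p_t(x_t)$ with Algorithm 1. Play $a_t\sim p_t(x_t)$ and observe $\ell_t$.
> 2. Independently draw $y_t\sim\mathrm{Ber}(\ell_t)$, a color $J_t\sim\mathrm{Unif}\{0,\dots,L-1\}$, and $U_t\sim\mathrm{Unif}[0,1]$.
> 3. If $t<T$, let $I\in\mathcal L$ be the interval ending at $t$, and set
> $$B_I=\Big\{s\in I:\ J_s=j(I),\ \ U_s\le\frac{\mu_t(x_s,a_s)}{p_s(x_s,a_s)}\Big\}.$$
> Give the oracle the examples $((x_s,a_s),y_s)$, $s\in B_I$, in uniformly random order. Let $\hat f_I$ be its output, or $0$ if $B_I=\emptyset$. Store $\hat F_I=|I|\,\hat f_I$.

The next lemma is a special case of the analysis of permutation mixtures by Han and Niles-Weed [12]. We include a proof.

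**Lemma 4.3.** *Let $Q_1,\dots,Q_n$ be distributions on $\mathcal Z\times\{0,1\}$ with the same first marginal, and let $\bar Q$ be their average. Draw one independent example from each $Q_i$ and shuffle the examples uniformly. If an event has probability at most $\delta$ under $\bar Q^{\otimes n}$, then it has probability at most $\sqrt{(n+1)\delta}$ under the shuffled sample.*

**Lemma 4.4.** *Let $F_I=\sum_{t\in I}f_t$. For every $I\in\mathcal L$, Algorithm 2 satisfies*
$$\mathbb E\int\sum_a\mu_{\max I}(x,a)\big(\hat F_I(x,a)-F_I(x,a)\big)^2\,d\mathcal P(x)\le24\,\mathcal EL\,|I| .$$

Combining these bounds gives our main result.

**Theorem 4.5.** *Suppose the oracle has error $\mathcal E$, and set $\gamma=5L\sqrt{\mathcal ET/K}$. Against every oblivious adversary, Algorithm 2 satisfies*
$$R(T)\le21\,L^2\sqrt{KT\mathcal E}.$$
*It makes fewer than $T$ oracle calls, on disjoint sets of examples. In addition it uses $O(KT^2)$ evaluations of fitted models, $O(KT^2L)$ arithmetic operations and $O(T^2)$ monotone scalar equations.*

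### 4.3 Instantiating the oracle

Least squares over a convex class gives the following polynomial-time algorithms. None of them needs a context simulator.

**Corollary 4.6.** *With a least-squares oracle, Algorithm 2 has the following guarantees.*

1. *If $|\mathcal F|=N\ge2$, then $R(T)=\tilde O(\sqrt K\,T^{3/4}\log^{1/4}N)$, in time $\mathrm{poly}(N,K,T)$.*
2. *If every $f\in\mathcal F$ has the form $\langle\theta,\phi(x,a)\rangle$ with $\theta$ and $\phi(x,a)$ in the unit ball of $\mathbb R^d$, then $R(T)=\tilde O(\sqrt{KdT})$, in time $\mathrm{poly}(d,K,T)$.*
3. *If $\mathcal F$ is a kernel class with eigendecay exponent $c$, then $R(T)=\tilde O\big(K^{\frac{2c+1}{2c+2}}T^{\frac{c+2}{2c+2}}\big)$, in time $\mathrm{poly}(K,T)$.*

By Theorems 3.2 and 3.3, the powers of $T$ in parts 1 and 3 cannot be improved in general. In fact, the reduction is essentially lossless class by class. The next result uses a statistically optimal oracle, which need not be efficient.

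**Corollary 4.7.** *For every class $\mathcal F=\mathcal G^K$ as in Theorem 3.2, there is an oracle with which Algorithm 2 satisfies, for every $\mathcal P$,*
$$R(T)\le CKL^{5/2}\big(T\varepsilon_T+\sqrt T\big).$$

## 5 Extension to adaptive adversaries

Theorem 4.2 holds for every sequence of losses, so obliviousness enters only through Lemma 4.4. An adaptive adversary could react to the reserved examples and make the floors depend on them. For kernel classes we avoid this with an estimator whose error is a martingale plus a small bias. As in [18], we now let the learner sample from $\mathcal P$.

Fix $\rho\in[1/T,1]$. In round $t$, draw $N=\lceil\rho^{-3}\rceil$ fresh contexts $\tilde x_1,\dots,\tilde x_N$, and set
$$\hat\Sigma_{t,a}=\frac1N\sum_{i=1}^N\mu_t(\tilde x_i,a)\,\varphi(\tilde x_i)\otimes\varphi(\tilde x_i),$$
$$\hat\theta_{t,a}=\mathbb 1\{a_t=a\}\,\frac{\mu_t(x_t,a)}{p_t(x_t,a)}\,\ell_t\,\Big(\hat\Sigma_{t,a}+\frac\rho K\Big)^{-1}\varphi(x_t).$$
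This is a regularized version of the estimator of [17], reweighted to the floor. We run Algorithm 1 at each context with
$$\hat F_I(x,a)=\sum_{t\in I}\langle\hat\theta_{t,a},\varphi(x)\rangle .$$

**Theorem 5.1.** *Let $\mathcal F$ be a kernel class, let $D\ge Kd_{\rm eff}(\rho)+\rho T$, and set $\gamma=4\sqrt{LTD/K}$. The algorithm above runs in polynomial time, and against every adaptive adversary*
$$R(T)\le18\,L^{3/2}\sqrt{KTD}.$$
*For eigendecay exponent $c$, the choice $\rho=(K/T)^{c/(c+1)}$ gives $R(T)=\tilde O\big(K^{\frac{2c+1}{2c+2}}T^{\frac{c+2}{2c+2}}\big)$.*

This improves the bound $\tilde O(KT^{(c+1)/(2c)})$ of [18] for every $c>1$. For $c=2$, the exponent of $T$ drops from $3/4$ to $2/3$.

## 6 Conclusion

With i.i.d. contexts, offline regression over the convex hull suffices to compete with all policies when an oblivious adversary changes the loss function in every round. The reduction matches the stationary guarantee up to logarithms. It also gives the optimal regret exponent for kernel classes in polynomial time. Two questions remain.

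1. **Adaptive adversaries for general classes.** Section 5 relies on linearity and on a simulator. We do not know whether a black-box regression oracle suffices against an adaptive adversary.
2. **The number of actions.** Our bounds are tight in $T$, but our lower bounds do not grow with $K$. It would be useful to determine the right dependence on $K$, and to replace $K$ by a dimension when the actions have linear structure.

## References

[1] N. Abe and P. Long. Associative reinforcement learning using linear probabilistic concepts. ICML, 1999.

[2] A. Agarwal, H. Luo, B. Neyshabur and R. Schapire. Corralling a band of bandit algorithms. COLT, 2017.

[3] P. Auer. Using confidence bounds for exploitation-exploration trade-offs. JMLR, 2002.

[4] K. Banihashem and M. Hajiaghayi. Near-optimal regret for oracle-efficient adversarial contextual bandits. arXiv:2611.17109, 2026.

[5] P. Bartlett, O. Bousquet and S. Mendelson. Local Rademacher complexities. Annals of Statistics, 2005.

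[6] G. Buzaglo and E. Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760, 2026.

[7] L. Györfi, M. Kohler, A. Krzyżak and H. Walk. *A Distribution-Free Theory of Nonparametric Regression.* Springer, 2002.

[8] C. Dwork, M. Naor, T. Pitassi and G. Rothblum. Differential privacy under continual observation. STOC, 2010.

[9] D. Foster and A. Rakhlin. Beyond UCB: Optimal and efficient contextual bandits with regression oracles. ICML, 2020.

[10] D. Foster, A. Rakhlin, A. Sekhari and K. Sridharan. On the complexity of adversarial decision making. NeurIPS, 2022.

[11] P. Massart. Some applications of concentration inequalities to statistics. Annales de la Faculté des Sciences de Toulouse, 2000.

[12] Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.

[13] K. Harris, Z. S. Wu and M.-F. Balcan. Regret minimization in Stackelberg games with side information. NeurIPS, 2024.

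[14] C.-W. Lee, H. Luo, C.-Y. Wei and M. Zhang. Bias no more: High-probability data-dependent regret bounds for adversarial bandits and MDPs. NeurIPS, 2020.

[15] H. Liu, C.-Y. Wei and J. Zimmert. Bypassing the simulator: Near-optimal adversarial linear contextual bandits. NeurIPS, 2023.

[16] S. Mendelson and R. Vershynin. Entropy and the combinatorial dimension. Inventiones Mathematicae, 2003.

[17] G. Neu and J. Olkhovskaya. Efficient and robust algorithms for adversarial linear contextual bandits. COLT, 2020.

[18] G. Neu, J. Olkhovskaya and S. Vakili. Adversarial contextual bandits go kernelized. ALT, 2024.

[19] H. Qin and C. Zhang. Taming the monster every context: Complexity measure and unified framework for offline-oracle efficient contextual bandits. arXiv:2602.09456, 2026.

[20] A. Rakhlin, K. Sridharan and A. Tsybakov. Empirical entropy, minimax regret and minimax risk. Bernoulli, 2017.

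[21] D. Simchi-Levi and Y. Xu. Bypassing the monster: A faster and simpler optimal algorithm for contextual bandits under realizability. Mathematics of Operations Research, 2022.

[22] V. Syrgkanis, H. Luo, A. Krishnamurthy and R. Schapire. Improved regret bounds for oracle-based adversarial contextual bandits. NeurIPS, 2016.

[23] A. Guha Thakurta and A. Smith. (Nearly) optimal algorithms for private online learning in full-information and bandit settings. NeurIPS, 2013.

[24] T. van Erven, J. Mayo, J. Olkhovskaya and C.-Y. Wei. An improved algorithm for adversarial linear contextual bandits via reduction. arXiv:2508.11931, 2025.

[25] C.-Y. Wei and H. Luo. Non-stationary reinforcement learning without prior knowledge: An optimal black-box approach. COLT, 2021.

## A Appendix for Section 3: On the necessity of the convex hull

Let $H^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$. This quantity is subadditive over products, and total variation distance is at most $H$.

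**Lemma A.1.** *Let $\mathcal P$ be uniform on $x^1,\dots,x^m$, and let $\sigma$ be uniform on $\{\pm1\}^m$. Suppose that, given $\sigma$, the functions $f_t$ are i.i.d. Suppose also that at $x^i$, averaging over $f_t$, the losses of the $K$ actions are independent and satisfy:*

- *action $1$ has a law $Q_{i,\sigma_i}$ with mean $s_i+\varepsilon\sigma_i$;*
- *every other action has a law with mean $s_i$ that does not depend on $\sigma$.*

*If $H^2(Q_{i,+},Q_{i,-})\le m/(4T)$ for all $i$, then for every algorithm some fixed sequence $f_1,\dots,f_T$ gives $R(T)\ge\varepsilon T/4$.*

*Proof.* After each round, reveal all $K$ losses at $x_t$. This can only help the learner, and it makes the observations i.i.d. given $\sigma$. Flipping $\sigma_i$ changes the law of one round by at most $1/(4T)$ in $H^2$. It therefore changes the law of the history before any round by at most $1/2$ in total variation.

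Let $\pi_\sigma$ play action $1$ at $x^i$ if $\sigma_i=-1$, and action $2$ otherwise. The context $x_t$ is independent of the history. Hence, given $x_t=x^i$, the decision whether to play action $1$ disagrees with $\pi_\sigma$ with probability at least $1/4$. Each disagreement costs $\varepsilon$ in expectation, and agreement costs nothing. The regret against $\pi_\sigma$, averaged over $\sigma$ and $f_1,\dots,f_T$, is thus at least $\varepsilon T/4$. Some realization is at least as bad as the average. ∎

**Proof of Theorem 3.2.** Suppose $\operatorname{conv}\mathcal G$ $\varepsilon$-shatters $m\ge32T\varepsilon^2$ points with levels $s$. Let $v^\sigma\in\mathbb R^m$ be the value vectors of the shattering functions.

Their convex hull contains $s+[-\varepsilon,\varepsilon]^m$. Otherwise, some $v$ in this cube and some $\theta$ would satisfy $\langle\theta,v\rangle>\langle\theta,v^\sigma\rangle$ for all $\sigma$. But $\sigma=\operatorname{sign}\theta$ gives $\langle\theta,v^\sigma-s\rangle\ge\varepsilon\|\theta\|_1\ge\langle\theta,v-s\rangle$.

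So $\operatorname{conv}\mathcal G$ contains functions $g_\sigma$ and $g_0$ with value vectors $s+\varepsilon\sigma$ and $s$. Draw $f_t(\cdot,1)$ from a mixture over $\mathcal G$ with mean $g_\sigma$. Draw the other coordinates independently from a mixture with mean $g_0$. Use Bernoulli losses. Since $s_i\pm\varepsilon\in[\frac14,\frac34]$,
$$H^2\big(\mathrm{Ber}(s_i+\varepsilon),\mathrm{Ber}(s_i-\varepsilon)\big)\le8\varepsilon^2\le\frac m{4T}.$$
Lemma A.1 gives regret $\varepsilon T/4$. Taking the supremum over $\varepsilon$ proves the first claim.

For the second claim, let $m$ be the least power of two with $m\ge\sqrt{2T}$. Let $\phi_1,\dots,\phi_m$ be the rows of a Hadamard matrix of order $m$, and let $\mathcal G=\{\frac12\pm\frac14\phi_k\}_{k\in[m]}$ on $\mathcal X=[m]$. Every $v\in[-\varepsilon,\varepsilon]^m$ equals $\sum_k\alpha_k\phi_k$ with $\|\alpha\|_1\le\sqrt m\|\alpha\|_2\le\varepsilon\sqrt m$. Thus $\operatorname{conv}\mathcal G$ shatters all $m$ points at scale $\varepsilon=1/(4\sqrt m)$. Moreover $32T\varepsilon^2=2T/m\le m$. Hence $\varepsilon_T=\Omega(T^{-1/4})$, while $|\mathcal G^2|=4m^2=O(T)$. ∎

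**Proof of Theorem 3.3.** Let $m=\lceil(16\pi^2T)^{1/(c+1)}\rceil$ and $\varepsilon=m^{-c/2}/4$. Let $\mathcal P$ be uniform on $[m]$, and let
$$\kappa(x,x')=\tfrac12+\tfrac12m^{1-c}\,\mathbb 1\{x=x'\}.$$
The nonzero eigenvalues are $\frac12+\frac12m^{-c}$, once, and $\frac12m^{-c}$, with multiplicity $m-1$. So $\omega_j\le j^{-c}$.

Let $\xi_t$ be i.i.d. with density $\psi(u)=8\cos^2(4\pi u)$ on $[-\frac18,\frac18]$. Set $f_t(x,1)=\frac12+\xi_t+\varepsilon\sigma_x$, and set $f_t(x,a)=\frac12$ for $a\ge2$. These functions take values in $[0,1]$. Their squared kernel norms are at most $2(5/8)^2+2\varepsilon^2m^c<1$.

The function $\sqrt\psi$ is absolutely continuous on $\mathbb R$, and the square of its derivative integrates to $16\pi^2$. Two shifts of $\psi$ that are $2\varepsilon$ apart therefore have
$$H^2\le64\pi^2\varepsilon^2=4\pi^2m^{-c}\le m/(4T).$$
Lemma A.1 gives regret at least $Tm^{-c/2}/16=\Omega(T^{(c+2)/(2c+2)})$. ∎

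## B Appendix for Section 4: Learning from offline regression

**Proof of Lemma 2.3.** The pair $(p_t,f_t)$ is independent of $x_t$. For every $\pi$, the expected regret in round $t$ therefore equals
$$\mathbb E\int\big[\langle p_t(x),f_t(x,\cdot)\rangle-f_t(x,\pi(x))\big]\,d\mathcal P(x).$$
Sum over $t$ and use $\sum_tf_t(x,\pi(x))\ge\min_a\sum_tf_t(x,a)$. ∎

### B.1 Section 4.1: A single context with arbitrary estimation errors

**Proof of Lemma 4.1.** Fix $n$. For every dyadic interval $I$, let $G_I=\sum_{t\in I,\,t\le n}g_t$. Let $Q_j$ be the sum of $G_I^2$ over all intervals of level $j$. Then $Q_0=\sum_{t\le n}g_t^2$, and $Q_L=(\sum_{t\le n}g_t)^2$ because $n<2^L$. Expanding squares gives
$$Q_{j+1}-Q_j=2\sum_{I\text{ left},\ j(I)=j}G_IG_{I^+}.\tag{2}$$

Write $V_t=W_t-3h_t$. An interval $I$ contributes to $V_t$ exactly when $t\in I^+$. Hence
$$\sum_{t\le n}V_tg_t=-\sum_{I\in\mathcal L:\ \max I<n}w_I\,(G_I+e_I)\,G_{I^+}.$$

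Left intervals with $\max I\ge n$ have $G_{I^+}=0$. So by (2), the terms without errors sum to
$$-\frac12\sum_{j=0}^{L-1}\Big(2-\frac jL\Big)(Q_{j+1}-Q_j)=Q_0-\frac1{2L}\sum_{j=1}^{L-1}Q_j-\frac12\Big(1+\frac1L\Big)Q_L .$$

Since $w_I\le2$, each remaining term satisfies $-w_Ie_IG_{I^+}\le\frac1{2L}G_{I^+}^2+2Le_I^2$. The intervals $I^+$ are distinct and have levels below $L$, so $\sum_IG_{I^+}^2\le\sum_{j=0}^{L-1}Q_j$. The terms $Q_1,\dots,Q_{L-1}$ cancel, and we obtain
$$\sum_{t\le n}V_tg_t\le\frac32Q_0-\frac12Q_L+2L\sum_{I\in\mathcal L:\ \max I<n}e_I^2 .$$
Finally, $3h_tg_t=3(f_t-g_t)g_t\le\frac32f_t^2-\frac32g_t^2$. Summing this over $t\le n$ and adding it cancels $Q_0$. ∎

**Proof of Theorem 4.2.** Let $a^*$ be the best action. Let $u$ be the mixture that plays $a^*$ with weight $1-1/T$ and a uniform action with weight $1/T$. Its total loss exceeds that of $a^*$ by at most $1$, and $u(a)\ge1/(KT)$ for all $a$.

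Put $g_t=f_t-h_t$. Since $p_t$ and $u$ both sum to one, $\lambda_t$ cancels, and
$$\sum_t\langle p_t-u,f_t\rangle=\sum_a\Big[\sum_t\big(p_t(a)-u(a)\big)g_t(a)+\sum_t\big(p_t(a)-u(a)\big)z_t(a)\Big].\tag{3}$$
Fix $a$ and drop it from the notation. Write $G=\sum_tg_t$ and $Z=\sum_tz_t$, so that $S_T=\gamma K+Z$.

*The first sum.* We have $W_t=V_t+3h_t$ and $\hat F_I-\sum_{s\in I}h_s=\sum_{s\in I}g_s+e_I$. So Lemma 4.1 applies.

Let $\alpha_n=1/S_n-1/S_{n+1}$ for $n<T$, and let $\alpha_T=1/S_T$. These numbers are nonnegative, and $\sum_{n\ge t}\alpha_n=1/S_t=\mu_t/\gamma$. Multiply the inequality of Lemma 4.1 by $\alpha_n$ and sum over $n$. Discarding the negative squares for $n<T$ gives
$$\sum_tp_tg_t=\sum_t\frac{W_tg_t}{S_t}\le-\frac{G^2}{2S_T}+\frac3{2\gamma}\sum_t\mu_tf_t^2+\frac{2L}\gamma\sum_{I\in\mathcal L}\mu_{\max I+1}\,e_I^2 .$$
Here $\mu_{\max I+1}\le\mu_{\max I}$. Moreover,
$$-uG-\frac{G^2}{2S_T}\le\frac{u^2S_T}2\le\frac{u(\gamma K+Z)}2 .$$

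*The second sum.* By (1), $p_tz_t=\gamma z_t/S_t\le\gamma\log(S_t/S_{t-1})$. Therefore
$$\sum_t(p_t-u)z_t\le\gamma\log\Big(1+\frac Z{\gamma K}\Big)-uZ .$$

*Combining the two.* Put $r=Z/(\gamma K)$. The terms involving $Z$ add up to
$$\gamma\log(1+r)-\frac{uZ}2\le\gamma\Big(\log(1+r)-\frac r{2T}\Big)\le\gamma\log(2T).$$
The last step uses $\log(1+r)\le\log(2T)+\frac{1+r}{2T}-1$.

Now sum over $a$ in (3). We have $\sum_au(a)=1$ and $\sum_a\mu_t(a)f_t(a)^2\le1$. The right side of (3) is thus at most
$$\gamma K\Big(\frac12+\log(2T)\Big)+\frac{3T}{2\gamma}+\frac{2L}\gamma\sum_{I\in\mathcal L}\sum_a\mu_{\max I}(a)e_I(a)^2 .$$
Since $\frac12+\log(2T)\le2L$, the theorem follows. ∎

### B.2 Section 4.2: Producing the estimates from bandit feedback

**Proof of Lemma 4.3.** Let $r_i=dQ_i/d\bar Q$, and let $A_{ik}=\frac1n\int r_ir_k\,d\bar Q$. The matrix $A$ is positive semidefinite, and its rows sum to one because $\frac1n\sum_kr_k=1$.

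Let $\nu$ be the common first marginal. Using $Q_i(y\mid z)^2\le Q_i(y\mid z)$, and omitting terms with zero denominator,
$$\operatorname{tr}A=\int\sum_{y\in\{0,1\}}\frac{\frac1n\sum_iQ_i(y\mid z)^2}{\bar Q(y\mid z)}\,d\nu(z)\le2 .$$
So $A$ has nonnegative eigenvalues $\beta_1,\dots,\beta_n$ with $\beta_1=1$ and $\sum_{k\ge2}\beta_k\le1$.

The shuffled sample has density $\Lambda(v_1,\dots,v_n)=\frac1{n!}\sum_\tau\prod_ir_{\tau(i)}(v_i)$ with respect to $\bar Q^{\otimes n}$, where $\tau$ ranges over permutations. Squaring and integrating gives
$$\int\Lambda^2\,d\bar Q^{\otimes n}=\frac{n^n}{n!}\operatorname{perm}(A).$$

Let $\zeta$ be a circular complex Gaussian vector with covariance $A$. Wick's formula and the AM–GM inequality give
$$\operatorname{perm}(A)=\mathbb E\prod_i|\zeta_i|^2\le n^{-n}\,\mathbb E\|\zeta\|^{2n}.$$
Now $\|\zeta\|^2$ is distributed as $\sum_k\beta_kX_k$, where the $X_k$ are independent standard exponentials. Since $\mathbb EX_k^m=m!$,
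$$\frac{\mathbb E\|\zeta\|^{2n}}{n!}=\sum_{m_1+\dots+m_n=n}\ \prod_k\beta_k^{m_k}\le\sum_{l=0}^n\Big(\sum_{k\ge2}\beta_k\Big)^l\le n+1 .$$
Thus $\int\Lambda^2\,d\bar Q^{\otimes n}\le n+1$, and Cauchy–Schwarz finishes the proof. The same argument covers events that also involve an independent random seed. ∎

**Proof of Lemma 4.4.** Let $j=j(I)$, $\mu=\mu_{\max I}$ and $\mathcal C=\{t\in I:J_t=j\}$. Write $\|h\|_\mu^2=\int\sum_a\mu(x,a)h(x,a)^2\,d\mathcal P(x)$. For a set $B$ of rounds, let $\bar f_B$ be the average of $f_t$ over $B$, with $\bar f_\emptyset=0$.

*Step 1: the design does not depend on the reserved rounds.* Let $\xi_t$ consist of $x_t$, $U_t$, and the independent uniform seeds used to generate $a_t$, $\ell_t$ and $y_t$. The variables $\xi_t$, the colors, and the seeds of the shuffles and oracle calls are all independent. Let $\mathcal H$ be generated by all colors, all $\xi_t$ with $t\notin\mathcal C$, and the seeds for intervals that end before $\max I$.

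We claim that the functions $p_t$ and $\mu_t$ are $\mathcal H$-measurable for $t\le\max I$. We argue by induction on $t$. These functions are determined by the estimates $\hat F_{I'}$ with $\max I'<t$. Such an interval $I'$ either precedes $I$, or is a proper subinterval of $I$ and has level below $j$. In both cases $B_{I'}$ uses only rounds outside $\mathcal C$. The outcomes of those rounds, and their acceptance tests, are determined by their variables $\xi_s$, by earlier policies and floors, and by the fixed loss laws. This proves the claim.

*Step 2: the law of the accepted examples.* Condition on $\mathcal H$. The variables $\xi_t$ with $t\in\mathcal C$ remain independent and keep their original laws. By (1), $\mu\le\mu_t\le p_t$ for $t\in I$. Hence for $t\in\mathcal C$,
$$\Pr\big[t\in B_I,\ x_t\in dx,\ a_t=a\mid\mathcal H\big]=\mu(x,a)\,d\mathcal P(x).$$

Let $q\in(0,1]$ be the total mass of this measure, and let $\nu$ be its normalization. Then $\|h\|_\mu^2=q\|h\|_\nu^2$. Also $q\nu\le\mathcal P\times\mathrm{Unif}([K])$, because $\mu\le1/K$.

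Each round of $\mathcal C$ enters $B_I$ independently with probability $q$. Given $B_I$, the accepted examples are independent, with $(x_t,a_t)\sim\nu$ and $y_t\sim\mathrm{Ber}(f_t(x_t,a_t))$.

*Step 3: the oracle's error.* Let $n=|B_I|<T$, and suppose $n\ge1$. The average of the laws of the accepted examples has first marginal $\nu$ and regression function $\bar f_{B_I}\in\operatorname{conv}\mathcal F$. By Definition 2.2 and Lemma 4.3, the oracle's guarantee fails with probability at most $\sqrt{(n+1)T^{-3}}\le1/n$. The squared error never exceeds $1$. Therefore
$$\mathbb E\big[\|\hat f_I-\bar f_{B_I}\|_\nu^2\mid\mathcal H,B_I\big]\le\frac{\mathcal E+1}n+\frac{\mathcal E}{qT}.$$

Given $n$, the set $B_I$ is a uniform $n$-subset of $\mathcal C$. The mean of $n$ values sampled without replacement from a list in $[0,1]$ has variance at most $1/(4n)$. Applying this at each $(x,a)$ gives $\mathbb E[\|\bar f_{B_I}-\bar f_{\mathcal C}\|_\nu^2\mid\mathcal H,n]\le1/(4n)$. Using $(r+s)^2\le2r^2+2s^2$ and $1/n\le2/(n+1)$, we get
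$$\mathbb E\big[\|\hat f_I-\bar f_{\mathcal C}\|_\nu^2\mid\mathcal H,n\big]\le\frac{4\mathcal E+5}{n+1}+\frac{2\mathcal E}{qT}.$$
This bound holds trivially for $n=0$ as well.

A binomial variable $X$ with parameters $(m,q)$ satisfies $\mathbb E\frac1{X+1}\le\frac1{(m+1)q}$. We apply this first to $n$, and then to $|\mathcal C|\sim\mathrm{Bin}(|I|,1/L)$. The factor $q$ cancels, and
$$\mathbb E\|\hat f_I-\bar f_{\mathcal C}\|_\mu^2\le(4\mathcal E+5)\,\mathbb E\frac1{|\mathcal C|+1}+\frac{2\mathcal E}T\le\frac{(6\mathcal E+5)L}{|I|}.\tag{4}$$

*Step 4: from the reserved rounds to the whole interval.* The floor $\mu$ may depend on the colors, so we use only $\mu\le1/K$. Given its size, $\mathcal C$ is a uniform subset of $I$. The same variance bound, together with the trivial bound $1$ when $\mathcal C=\emptyset$, gives
$$\mathbb E\|\bar f_{\mathcal C}-\bar f_I\|_\mu^2\le\frac1K\sum_a\int\mathbb E\big(\bar f_{\mathcal C}(x,a)-\bar f_I(x,a)\big)^2d\mathcal P(x)\le\mathbb E\frac1{|\mathcal C|+1}\le\frac L{|I|}.$$
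With (4), this yields $\mathbb E\|\hat f_I-\bar f_I\|_\mu^2\le(12\mathcal E+12)L/|I|\le24\mathcal EL/|I|$. Multiplying by $|I|^2$ proves the lemma. ∎

**Proof of Theorem 4.5.** Apply Theorem 4.2 at every $x$ and substitute the result into Lemma 2.3. Lemma 4.4 and $\sum_{I\in\mathcal L}|I|\le LT$ give
$$R(T)\le1+2\gamma KL+\frac{3T}{2\gamma}+\frac{48\,\mathcal EL^3T}\gamma\le1+2\gamma KL+\frac{50\,\mathcal EL^3T}\gamma .$$
With the stated $\gamma$, the right side equals $1+20L^2\sqrt{KT\mathcal E}$.

There is at most one oracle call per interval in $\mathcal L$. Round $s$ can be used only by the interval of level $J_s$ that contains it, so the data sets are disjoint. For the same reason, Algorithm 1 is run at $x_s$ at most twice: once to act, and once for the acceptance test. With prefix sums of the shifts, each run takes $O(KT)$ model evaluations, $O(KTL)$ arithmetic operations and at most $T$ scalar equations. ∎

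### B.3 Section 4.3: Instantiating the oracle

We use three published results. In the first two, $Z_1,\dots,Z_n$ are i.i.d. with law $\nu$.

**Fact B.1** ([5, Corollary 5.3], for the square loss). *Let $\mathcal K$ be a convex class of $[-1,1]$-valued functions, and suppose that binary labels have regression function $f\in\mathcal K$. Let $\sigma_i$ be independent uniform signs, and let $r>0$ satisfy*
$$\Phi(r):=\mathbb E\sup_{h\in\mathcal K:\ \|h-f\|_\nu^2\le r}\ \frac1n\sum_i\sigma_i(h-f)(Z_i)\le r .$$
*Then with probability at least $1-\delta$, least squares over $\mathcal K$ satisfies $\|\hat f-f\|_\nu^2\le C(r+\log(1/\delta)/n)$.*

**Fact B.2** ([7, Theorem 11.2]). *Let $\mathcal K$ be a class bounded by $1$. Suppose it has a $(\sqrt2\eta/24)$-cover of size $M$ in $L_2(Q)$ for every finitely supported distribution $Q$. Let $\nu_n$ be the empirical measure. With probability at least $1-3Me^{-n\eta^2/288}$, every $h\in\mathcal K$ satisfies $\|h\|_\nu\le2\|h\|_{\nu_n}+\eta$.*

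**Fact B.3** ([16, Theorem 1]). *There are absolute constants $C$ and $c_0\in(0,1]$ with the following property. For every class $\mathcal K$ bounded by $1$, every distribution $Q$ and every $0<\eta<1$, each $\eta$-separated subset of $\mathcal K$ in $L_2(Q)$ has size at most $(2/\eta)^{C\,\mathrm{fat}_{c_0\eta}(\mathcal K)}$.*

**Proof of Corollary 4.6.** In each case we use least squares over a convex class $\mathcal K\supseteq\operatorname{conv}\mathcal F$ and clip the output to $[0,1]$. Clipping cannot increase the error. We bound $\mathcal E$ by Fact B.1 with $\delta=T^{-3}$, and then apply Theorem 4.5.

*Part 1.* Take $\mathcal K=\operatorname{conv}\mathcal F$. A linear function on $\mathcal K$ is maximized at a member of $\mathcal F$. The finite class lemma [11] then gives $\Phi(r)\le\sqrt{2\log N/n}$ for all $r$. Hence $\mathcal E=O(\sqrt{T\log N}+L)$. The fit is a convex quadratic program over the simplex.

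*Part 2.* Take $\mathcal K$ to be the linear functions with $\|\theta\|\le1$. Expanding in an $L_2(\nu)$-orthonormal basis of their span gives $\Phi(r)\le\sqrt{rd/n}$. So $r=d/n$ works, and $\mathcal E=O(d+L)$.

*Part 3.* Take $\mathcal K$ to be all functions $\langle\theta_a,\varphi(x)\rangle$ with $\|\theta_a\|\le1$. By the representer theorem, the fit is a convex program of polynomial size.

Let $\Sigma_a=\mathbb E_{(x,b)\sim\nu}[\mathbb 1\{b=a\}\,\varphi(x)\otimes\varphi(x)]$. Since $q\nu\le\mathcal P\times\mathrm{Unif}([K])$, we have $\Sigma_a\preceq\Sigma_{\mathcal P}/(qK)$. Fix $\rho>0$ and put $\tau=\rho/(qK)$. Monotonicity of eigenvalues gives
$$\operatorname{tr}\big(\Sigma_a(\Sigma_a+\tau)^{-1}\big)\le d_{\rm eff}(\rho).$$

Suppose $h\in\mathcal K$ and $\|h-f\|_\nu^2\le r$, and let $(v_a)$ be the parameters of $h-f$. Then $\|v_a\|\le2$, so
$$\sum_a\langle v_a,(\Sigma_a+\tau)v_a\rangle\le r+4\rho/q .$$
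Cauchy–Schwarz in this norm, followed by Jensen's inequality, gives
$$\Phi(r)\le\sqrt{(r+4\rho/q)\,Kd_{\rm eff}(\rho)/n}.$$
Thus $r=4\rho/q+2Kd_{\rm eff}(\rho)/n$ satisfies $\Phi(r)\le r$. Definition 2.2 therefore holds with $\mathcal E=O(Kd_{\rm eff}(\rho)+\rho T+L)$.

For every $m\ge1$ we have $d_{\rm eff}(\rho)\le m+gm^{1-c}/\rho$. Taking $\rho=(K/T)^{c/(c+1)}$ and $m=\lceil\rho^{-1/c}\rceil$ gives
$$Kd_{\rm eff}(\rho)+\rho T=O\big(K^{c/(c+1)}T^{1/(c+1)}\big).\tag{5}$$
Theorem 4.5 now gives the stated rate. ∎

**Proof of Corollary 4.7.** Let $\varepsilon=2\varepsilon_T+T^{-1/2}$, so that $\mathrm{fat}_\varepsilon(\operatorname{conv}\mathcal G)<32T\varepsilon^2$. Put $\eta_0=\varepsilon/c_0$. Apply Fact B.3 to each action, under the conditional distribution of $x$ given that action. It follows that under every distribution, $\mathcal K=(\operatorname{conv}\mathcal G)^K$ has an $\eta_0$-cover, made of its own members, whose size has logarithm at most $H=CKT\varepsilon^2L$. If $\eta_0\ge1$, a single function suffices.

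We use least squares on an empirical cover, a standard construction (see, e.g., [20]). The case $n=1$ is trivial. Otherwise, build an $\eta_0$-cover $\mathcal N$ in the empirical norm of the first $n_1=\lfloor n/2\rfloor$ examples. Apply Fact B.2 to $\mathcal K-f$ with
$$\eta=\max\Big\{24\eta_0,\ \sqrt{288\big(H+\log(6T^3)\big)/n_1}\Big\}.$$
With probability at least $1-T^{-3}/2$, some $g\in\mathcal N$ has $\|g-f\|_\nu\le2\eta_0+\eta$.

Now run least squares over $\mathcal N$ on the remaining examples. For each $h\in\mathcal N$, the excess loss $(h-y)^2-(f-y)^2$ is bounded by $1$ in absolute value. It has mean $\|h-f\|_\nu^2$ and variance at most $4\|h-f\|_\nu^2$. By Bernstein's inequality and a union bound, with probability at least $1-T^{-3}/2$, every empirical excess loss is within $\frac12\|h-f\|_\nu^2+C(H+L)/n$ of its mean. On both events,
$$\|\hat f-f\|_\nu^2\le3\|g-f\|_\nu^2+\frac{4C(H+L)}n=O\Big(\varepsilon^2+\frac{H+L}n\Big).$$
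Since $n\le T$ and $T\varepsilon^2\ge1$, this oracle has error $\mathcal E=O(KT\varepsilon^2L)$. Theorem 4.5 gives $R(T)=O(KL^{5/2}T\varepsilon)$. ∎

## C Appendix for Section 5: Extension to adaptive adversaries

**Proof of Theorem 5.1.** Fix an action $a$ and drop it from the notation. Write $f_t(x,a)=\langle\theta_t,\varphi(x)\rangle$, $\tau=\rho/K$, and $\|v\|_A^2=\langle v,Av\rangle$. Define
$$\Sigma_t=\int\mu_t(x,a)\,\varphi(x)\otimes\varphi(x)\,d\mathcal P(x),\qquad R_t=(\hat\Sigma_t+\tau)^{-1},\qquad \beta_t=1+\frac{\|\Sigma_t-\hat\Sigma_t\|_{\rm op}}\tau .$$
By (1), $\Sigma_{t+1}\preceq\Sigma_t\preceq\Sigma_{\mathcal P}/K$. Let $\mathbb E_t$ condition on all earlier rounds, on $f_t$, and on the contexts simulated in round $t$.

*Step 1: the covariance estimate.* Put $\Delta=K\|\Sigma_t-\hat\Sigma_t\|_{\rm op}$. Both operators are positive semidefinite with norm at most $1/K$, so $\Delta\le1$. The simulated contexts are independent of $\mu_t$. Bounding the operator norm by the Hilbert–Schmidt norm gives $\mathbb E\Delta^3\le\mathbb E\Delta^2\le1/N\le\rho^3$. Since $\beta_t=1+\Delta/\rho$, Minkowski's inequality gives $\mathbb E\beta_t^3\le8$, and hence $\mathbb E\beta_t^2\le4$.

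Also $\Sigma_t+\tau\preceq\beta_t(\hat\Sigma_t+\tau)$, which implies
$$R_t\Sigma_tR_t\preceq\beta_tR_t,\qquad R_t\preceq\beta_t(\Sigma_t+\tau)^{-1}.\tag{6}$$

*Step 2: bias and variance in one round.* We have $\mathbb E_t\hat\theta_t=R_t\Sigma_t\theta_t$. So $\hat\theta_t-\theta_t=b_t+n_t$, where $\mathbb E_tn_t=0$ and
$$b_t=R_t(\Sigma_t-\hat\Sigma_t-\tau)\theta_t .$$
By (6), together with $\|R_t\|_{\rm op}\le1/\tau$ and $\|\theta_t\|\le1$,
$$\|b_t\|_{\Sigma_t}^2\le\frac{\beta_t}\tau(\beta_t\tau)^2=\beta_t^3\tau .$$
Using $\ell_t^2\le1$, $\mu_t^2/p_t\le\mu_t$ and (6),
$$\mathbb E_t\|n_t\|_{\Sigma_t}^2\le\mathbb E_t\|\hat\theta_t\|_{\Sigma_t}^2\le\operatorname{tr}(R_t\Sigma_tR_t\Sigma_t)\le\beta_t^2\operatorname{tr}\big(\Sigma_t(\Sigma_t+\tau)^{-1}\big)\le\beta_t^2\,d_{\rm eff}(\rho).$$

*Step 3: summing over an interval.* Fix $I\in\mathcal L$, and let $M_t=\sum_{s\in I,\,s\le t}n_s$. Both $\Sigma_t$ and $M_{t-1}$ are fixed under $\mathbb E_t$, and the operators $\Sigma_t$ decrease. So for $t\in I$,
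$$\mathbb E\|M_t\|_{\Sigma_t}^2=\mathbb E\|M_{t-1}\|_{\Sigma_t}^2+\mathbb E\|n_t\|_{\Sigma_t}^2\le\mathbb E\|M_{t-1}\|_{\Sigma_{t-1}}^2+4d_{\rm eff}(\rho).$$
Here $M_{t-1}=0$ in the first round of $I$.

Let $m=\max I$. Since $\Sigma_m\preceq\Sigma_t$ for $t\in I$,
$$\mathbb E\int\mu_m(x,a)\,e_I(x,a)^2\,d\mathcal P(x)=\mathbb E\Big\|M_m+\sum_{t\in I}b_t\Big\|_{\Sigma_m}^2\le8|I|\,d_{\rm eff}(\rho)+16|I|^2\tau .$$
Summing over actions gives at most $16D|I|$. Summing over $I\in\mathcal L$ then gives at most $16DLT$.

*Step 4: regret.* Theorem 4.2 holds for every realization, and $D\ge\rho T\ge1$. By Lemma 2.3,
$$R(T)\le1+2\gamma KL+\frac{3T}{2\gamma}+\frac{32DL^2T}\gamma\le18L^{3/2}\sqrt{KTD}.$$
The rate under polynomial eigendecay follows from (5).

*Step 5: computation.* Let $v_i=\sqrt{\mu_t(\tilde x_i,a)/N}$. Define the vector $k(x)_i=v_i\,\kappa(\tilde x_i,x)$ and the matrix $\Gamma_{ik}=v_iv_k\,\kappa(\tilde x_i,\tilde x_k)$. The Woodbury identity gives
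$$\langle\varphi(x),R_t\varphi(x')\rangle=\frac1\tau\Big(\kappa(x,x')-k(x)^\top(\Gamma+\tau)^{-1}k(x')\Big).$$
After storing one $N\times N$ inverse per round and action, each $\hat F_I(x,a)$ can be evaluated with polynomially many kernel evaluations and arithmetic operations. Algorithm 1 is run at $N+1\le T^3+1$ contexts per round, so the total time is polynomial. ∎
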